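\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Squares of surface words]
{Squares of surface words via vertex operators and Stanley's character problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a word $\gamma$ let $N_\gamma(g)$ be the number of solutions of
$\gamma=g$ in the symmetric group $S_n$. Stanley asked when $N_\gamma$ is a
character, and left open the case $\gamma=x^2y^2x^2y^2$. We prove that this
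word gives a character for all but finitely many $n$, and we find the
asymptotics of every multiplicity, uniformly in the irreducible character.
The same is true for the square of any surface word. When the surface word has
at least twelve letters, its square gives a character for every $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A word $\gamma$ in a free group of rank $r$ defines a class function
$$
N_\gamma(g)=\#\{(g_1,\dots,g_r)\in S_n^r \mid \gamma(g_1,\dots,g_r)=g\}
$$
on the symmetric group. Classical formulas of Frobenius and Schur show that
$N_\gamma$ is a character when $\gamma$ is a product of squares or of
commutators in distinct letters, and Scharf \cite{Sc} proved the same for
$\gamma=x^k$. In general $N_\gamma$ is a difference of two characters, and
Stanley \cite[Exercise 7.69]{St} raised the problem of deciding when it is a
genuine character for all $n$. One of the test cases left open there, supported
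by computations for small $n$, is
$$
\gamma=x^2y^2x^2y^2 .
$$

Exact formulas for the multiplicities in $N_\gamma$ are known when some letter
occurs only once or twice (see \cite{AV, PS}). They do not apply to this word,
in which each letter occurs four times. The theorem of Nica \cite{N} and its
refinements (cf. \cite{HP}) control the multiplicity of $\chi^\la$ for large
$n$, but only when the part of $\la$ below the first row is fixed. As far as we
know, positivity of all the multiplicities has not been established beyond the
range of computation.

In this paper we prove it for all sufficiently large $n$. We treat at the same
time the squares of all {\em surface words}
$$
u=x_1^2\cdots x_r^2\quad (r\geq 2),\qquad
u=[x_1,x_2]\cdots[x_{r-1},x_r]\quad (r\geq 2\text{ even}).
$$
We show that there is one effectively computable $n_0$ such that, for all these
$u$ and all $n\geq n_0$, the function $N_{u^2}$ is a character containing every
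irreducible character of $S_n$. For $r\geq 12$ we prove this for every $n$.

The multiplicity of $\chi^\la$ is a signed sum over all partitions $\rho$ of
$n$, weighted by the virtual character $g\mapsto\chi^\la(g^2)$. The obvious
bound for the individual terms is useless when $r=2$. We create the first row
of $\rho$ by a vertex operator composed of induction and restriction, and use
the fact that squaring commutes with restriction. This saves roughly a square
root in each term. The leading term vanishes for some self-conjugate $\la$, and
for some square shapes the next term vanishes too. Accordingly the answer has
three different orders of magnitude, namely $1$, $c\,n^{1-r}$ and $n^{2-2r}$
for fixed $r$, where $c$ is the number of corners of $\la$.

Our result falls short of a complete answer for Stanley's word. The bound $n_0$
given by the proof is far too large for a computer check, so finitely many
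values of $n$ remain open when $2\leq r\leq 11$.

The paper is arranged as follows. In Sect.~\ref{S:words} we recall the
Grothendieck ring of the symmetric groups and the facts on character degrees
that we need. In Sect.~\ref{S:weight} we introduce the weighted functional and
compute its first values. In Sect.~\ref{S:vertex} we bound its values by means
of vertex operators. In Sect.~\ref{S:tail} we sum these bounds. In
Sect.~\ref{S:main} we obtain the theorems on squares of surface words.

\section{Word maps and the Grothendieck ring}\label{S:words}

\subsection{The Grothendieck ring}
For a partition $\la$ of $n$ let $\chi^\la$ be the irreducible character of
$S_n$, $d_\la$ its degree, and $\la'$ the conjugate partition. We denote by
$c(\la)$ the number of removable corners of $\la$. It equals the number of
distinct parts, so $c(\la)\leq\sqrt{2n}$. The {\em level} of a partition $\rho$
of $n$ is
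$$
k(\rho)=n-\max(\rho_1,\rho_1').
$$
The number $p(n)$ of partitions of $n$ satisfies $p(n)\leq 2^n$ and
$p(n)\leq e^{3\sqrt n}$. There are at most $2p(k)$ partitions of $n$ of level $k$.

We identify $\bigoplus_n R(S_n)$, with the induction product, with the ring of
symmetric functions \cite{M, Z}. Thus $\chi^\la$ is the Schur function $s_\la$,
the trivial and sign characters are $h_n$ and $e_n$, and tensoring with the sign
is the involution $\omega$. The Littlewood--Richardson coefficients are written
$c^\la_{\mu\nu}$.

\subsection{Surface words}
For a word $\gamma$ in $r$ letters let $\E\chi(\gamma)$ be the average of
$\chi(\gamma(g_1,\dots,g_r))$ over $S_n^r$. Then
$\langle N_\gamma,\chi^\la\rangle=n!^{\,r-1}\E\chi^\la(\gamma)$.

The formulas of Frobenius and Schur (cf. \cite{St, PS}) state that
\begin{equation}\label{E:frob}
\E\chi^\rho(x^2)=1,\qquad \E\chi^\rho([x,y])=\frac1{d_\rho},\qquad
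\E\chi^\rho(uv)=\frac{\E\chi^\rho(u)\,\E\chi^\rho(v)}{d_\rho},
\end{equation}
the last one for words $u,v$ with no letter in common. Throughout the paper $u$
is a surface word in $r$ letters and $s=r-1\geq 1$. By (\ref{E:frob}) we have
\begin{equation}\label{E:surface}
\E\chi^\rho(u)=d_\rho^{-s}.
\end{equation}

\subsection{Character degrees}
We use the following lower bounds of Rasala \cite{R}:
\begin{equation}\label{E:rasala}
d_\rho\geq
\begin{cases}
n-1, & k(\rho)\geq 1,\ n\geq 5,\\
n(n-3)/2, & k(\rho)\geq 2,\ n\geq 9,\\
n(n-1)(n-5)/6, & k(\rho)\geq 3,\ n\geq 15.
\end{cases}
\end{equation}
The character tables show in addition that $d_\rho\geq 14$ if $n=7,8$ and
$k(\rho)\geq2$, and that $d_\rho\geq 42$ if $n=9$ and $k(\rho)\geq 3$.

Sums of negative powers of degrees were estimated asymptotically in \cite{LS}.
We need a version that holds for every $n$.

\begin{lemma}\label{L:zeta}
For all $n$ we have $\sum_{k(\rho)\geq1}d_\rho^{-2}\leq\frac12$.
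\end{lemma}

\begin{proof}
The sum is empty for $n\leq2$, and equals $1/4$ and $17/36$ for $n=3$ and $4$.
For $5\leq n\leq 9$ it is at most $(p(n)-2)/(n-1)^2<1/2$.

Let $n\geq10$. By symmetry it is enough to take twice the sum over $\rho$ with
$\rho_1\geq\rho_1'$. Write $\rho=(w,\nu)$, $k=|\nu|$ and $m=\min(w,k)$. Then
$w\geq\sqrt n$, so $w\geq4$. We claim that
$$
d_\rho\geq d_{(w,m)}\,d_\nu .
$$
Take standard tableaux of shapes $(w,m)$ and $\nu$. Keep the first row of the
former, and substitute the remaining $k$ numbers of $\{1,\dots,n\}$, in
increasing order, for the entries of the latter. For $i\leq\nu_1$, the $i$-th
entry of the new second row is at least the $i$-th smallest remaining number,
which exceeds the $i$-th entry of the first row. So we get a standard tableau of
shape $\rho$, and the construction is injective.

By induction $\sum_{\nu\vdash k}d_\nu^{-2}\leq5/2$. If $k\leq3$, then
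$d_{(w,m)}\geq n-1\geq9$. Otherwise $m\geq4$, each such $m$ arises from at most
two values of $w$, and the Catalan number $d_{(m,m)}$ gives
$d_{(w,m)}\geq d_{(m,m)}\geq14\cdot3^{m-4}$. The sum is therefore at most
$$
2\cdot\frac52\Bigl(\frac3{81}+2\cdot\frac98\cdot\frac1{196}\Bigr)<\frac14 .
\qedhere
$$\end{proof}

\section{A weighted functional on $R(S_n)$}\label{S:weight}

\subsection{Definition and first properties}
For a partition $\la$ of $n$ and $F\in R(S_n)$ we set
$$
[F]_\la=\frac1{n!}\sum_{g\in S_n}\chi^\la(g^2)F(g),\qquad
a_{\la\rho}=[s_\rho]_\la .
$$
Thus $\chi^\la(g^2)=\sum_\rho a_{\la\rho}\chi^\rho(g)$, and (\ref{E:surface}) gives
\begin{equation}\label{E:basic}
\E\chi^\la(u^2)=\sum_{\rho\vdash n}\frac{a_{\la\rho}}{d_\rho^{\,s}} .
\end{equation}
The weight $\chi^\la(g^2)$ is the difference of the symmetric and exterior
squares of $\chi^\la$, so the $a_{\la\rho}$ are integers. Since $d_\rho$ divides
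$n!$, the multiplicity $n!^{\,s}\E\chi^\la(u^2)$ of $\chi^\la$ in $N_{u^2}$ is an
integer. Hence $N_{u^2}$ is a character if and only if (\ref{E:basic}) is
nonnegative for all $\la$.

\begin{lemma}\label{L:crude}
We have $|a_{\la\rho}|\leq d_\rho$, and
$$
\sum_\rho|a_{\la\rho}|\,d_\rho\leq d_\la^2,\qquad
\sum_\rho a_{\la\rho}^2\leq\sqrt{p(n)\,n!}\,.
$$
\end{lemma}

\begin{proof}
The number $|a_{\la\rho}|$ is at most the multiplicity of $\chi^\rho$ in
$\chi^\la\chi^\la$. This is also the multiplicity of $\chi^\la$ in
$\chi^\la\chi^\rho$. Comparing degrees gives the first two inequalities.

By (\ref{E:frob}) the number of square roots of $h\in S_n$ is
$\sum_\rho\chi^\rho(h)$, which is at most $\sum_\rho d_\rho\leq\sqrt{p(n)n!}$.
Therefore
$$
\sum_\rho a_{\la\rho}^2=\frac1{n!}\sum_g\chi^\la(g^2)^2
\leq\frac{\sqrt{p(n)n!}}{n!}\sum_h\chi^\la(h)^2=\sqrt{p(n)n!}\,.\qedhere
$$
\end{proof}

Squaring commutes with restriction to $S_{n-i}\times S_i$. By Frobenius
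reciprocity we obtain the following product rule (cf. \cite{ST}).

\begin{lemma}\label{L:mult}
For $F\in R(S_{n-i})$ and $G\in R(S_i)$ we have
$$
[FG]_\la=\sum_{\mu\vdash n-i,\ \nu\vdash i}c^\la_{\mu\nu}\,[F]_\mu\,[G]_\nu .
$$
\end{lemma}

\subsection{Partitions of small level}
The coefficients $a_{\la\rho}$ for $\rho$ of small level are studied in
\cite{BB}. We include short proofs of the cases that we use. By (\ref{E:frob})
we have $[h_n]_\la=1$. Put $\tau(\la)=[e_n]_\la$, and let $q(\la)$ be the number
of diagonal boxes of $\la$.

\begin{lemma}\label{L:tau}
If $\la\neq\la'$, then $\tau(\la)=0$. If $\la=\la'$, then
$\tau(\la)=(-1)^{(n-q(\la))/2}$.
\end{lemma}

\begin{proof}
The case $n\leq1$ is trivial. The sign character occurs in $\chi^\la\chi^\la$
once if $\la=\la'$, and not at all otherwise. So $\tau(\la)=\pm1$ in the first
case and $\tau(\la)=0$ in the second.

Let $\la=\la'$. Then $1+\tau(\la)$ is the average of $\chi^\la(g^2)$ over $A_n$.
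This is the sum of the Frobenius--Schur indicators of the two constituents of
$\chi^\la|_{A_n}$. They are conjugate under $S_n$, so their indicators are
equal. They are real-valued exactly when $(n-q(\la))/2$ is even
\cite[2.5.13]{JK}. Hence $1+\tau(\la)=0$ exactly when $(n-q(\la))/2$ is odd.
\end{proof}

We call $\la$ {\em exceptional} if $\tau(\la)=-1$. An exceptional partition has
one corner if and only if it is a square $(m^m)$ with $m\equiv2,3\pmod4$. Put
$$
b_\rho=a_{\la\rho}+a_{\la\rho'}=[s_\rho+\omega s_\rho]_\la .
$$

\begin{proposition}\label{P:low}
Let $n\geq7$. Then $b_{(n)}=1+\tau(\la)$. If $\la$ is exceptional, then
$$
b_{(n)}=0,\qquad b_{(n-1,1)}=2\lfloor c(\la)/2\rfloor .
$$
If $\la$ is an exceptional square, then moreover
$$
b_{(n-2,2)}=2,\qquad b_{(n-2,1,1)}=0 .
$$
\end{proposition}

\begin{proof}
The first formula is clear. Let $\la$ be exceptional. Since
$s_{(n-1,1)}=h_{n-1}h_1-h_n$, Lemma~\ref{L:mult} gives
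$$
b_{(n-1,1)}=\sum_\mu\bigl(1+\tau(\mu)\bigr),
$$
where $\mu$ runs over the partitions obtained from $\la$ by removing a corner.
The $2\lfloor c(\la)/2\rfloor$ corners off the diagonal give $\mu\neq\mu'$, and
each contributes $1$. Removing a diagonal corner does not change $n-q(\la)$, so
such a corner contributes $0$.

Now let $\la$ be an exceptional square, so that $b_{(n)}=b_{(n-1,1)}=0$. The
restriction of $\chi^\la$ to $S_{n-2}\times S_2$ has two irreducible
constituents $\chi^\mu\otimes\chi^\nu$, and $\mu\neq\mu'$ in both. For
$\nu\vdash2$ we have $[h_2]_\nu=1$ and $[e_2]_\nu=0$. Hence
$$
[h_{n-2}h_2]_\la=2,\qquad
[e_{n-2}e_2]_\la=[h_{n-2}e_2]_\la=[e_{n-2}h_2]_\la=0 .
$$
It remains to use $s_{(n-2,2)}=h_{n-2}h_2-s_{(n-1,1)}-s_{(n)}$ and
$s_{(n-2,1,1)}=h_{n-2}e_2-s_{(n-1,1)}$.
\end{proof}

\section{Vertex operators and restriction numbers}\label{S:vertex}

\subsection{The Bernstein operator}
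Let $e_j^\perp\colon R(S_k)\to R(S_{k-j})$ be the operator that restricts to
$S_j\times S_{k-j}$ and takes the multiplicity space of the sign character of
$S_j$. Bernstein's vertex operator is the product of an induction half and a
restriction half,
$$
\Bigl(\sum_{i\geq0}h_iz^i\Bigr)\Bigl(\sum_{j\geq0}(-1)^je_j^\perp z^{-j}\Bigr).
$$
Its coefficient of $z^w$ attaches a first row of length $w$
\cite{Z}, \cite[I.5, Ex.~29]{M}. That is, for a partition $\rho=(w,\nu)$,
\begin{equation}\label{E:bern}
s_\rho=\sum_{j=0}^{\nu_1'}(-1)^j\,h_{w+j}\;e_j^\perp s_\nu .
\end{equation}

We define the {\em restriction numbers} of $\la$ by
$$
L_i=\sum_{\mu\vdash n-i,\ \nu\vdash i}c^\la_{\mu\nu}.
$$
Thus $L_i$ is the number of irreducible constituents of $\chi^\la$ on
$S_{n-i}\times S_i$, counted with multiplicity.

\begin{proposition}\label{P:vertex}
Let $\rho=(w,\nu)$ be a partition of $n$ and $k=|\nu|$. Then
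\begin{equation}\label{E:key}
\frac{\max(|a_{\la\rho}|,|a_{\la\rho'}|)}{d_\rho}
\leq\exp\Bigl(\frac kw(1+\log w)\Bigr)\binom nk^{-1}\sum_{j=0}^{\nu_1'}L_{k-j}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be a character of $S_i$. By Lemma~\ref{L:crude} we have
$|[G]_\kappa|\leq G(1)$ for every $\kappa\vdash i$. Since $[h_{n-i}]_\mu=1$ and
$|[e_{n-i}]_\mu|\leq1$, Lemma~\ref{L:mult} shows that $[h_{n-i}G]_\la$ and
$[e_{n-i}G]_\la$ have absolute value at most $G(1)L_i$. Now $e_j^\perp s_\nu$ is
a character of degree at most $d_\nu$. From (\ref{E:bern}) and its image under
$\omega$ we get
$$
\max(|a_{\la\rho}|,|a_{\la\rho'}|)\leq d_\nu\sum_{j=0}^{\nu_1'}L_{k-j}.
$$

The hook lengths in the first row of $\rho$ are $w-i+1+\nu_i'$ for
$1\leq i\leq w$. So the hook formula gives
$$
\frac{d_\nu}{d_\rho}=\binom nk^{-1}\prod_{i=1}^w\Bigl(1+\frac{\nu_i'}{w-i+1}\Bigr).
$$
The sequence $\nu_i'$ is weakly decreasing with sum $k$, while $1/(w-i+1)$ is
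increasing. By Chebyshev's sum inequality the logarithm of the product is at most
$$
\sum_{i=1}^w\frac{\nu_i'}{w-i+1}\leq\frac kw\sum_{i=1}^w\frac1i
\leq\frac kw(1+\log w).\qedhere
$$
\end{proof}

\subsection{Bounds for the restriction numbers}

\begin{lemma}\label{L:L}
Let $c=c(\la)$. For $0\leq i\leq n$ we have
\begin{align}
L_i&\leq(c+i)^i,\label{E:L1}\\
L_i&\leq2^i\binom{c+i-1}{i}^{1/2}\binom ni^{1/2},\label{E:L2}\\
L_i&\leq p(n)\binom ni^{1/2}.\label{E:L3}
\end{align}
\end{lemma}

\begin{proof}
The number $L_i$ is at most the number of constituents of $\chi^\la$ on
$S_{n-i}$. This is the number of ways to remove $i$ boxes from $\la$ one at a
time. Each removal raises the number of corners by at most one, which proves
(\ref{E:L1}).

Let $H=S_{n-i}\times S_i$. Comparing degrees, we have (cf. \cite{PPY})
$$
\sum_{\mu,\nu}(c^\la_{\mu\nu})^2
=\langle\Res_H\chi^\la,\Res_H\chi^\la\rangle
=\langle\chi^\la,\chi^\la\cdot\Ind_H^{S_n}1\rangle\leq\binom ni .
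$$
By the Cauchy--Schwarz inequality, $L_i^2\leq m_i\,p(i)\binom ni$, where $m_i$ is
the number of partitions $\mu\subset\la$ of $n-i$. Since $m_i\leq p(n)$ and
$p(i)\leq p(n)$, this gives (\ref{E:L3}).

The rows of $\la$ fall into $c$ blocks of rows of equal length. In each block
the row lengths of $\la/\mu$, read upwards, form a partition. Hence $m_i$ is at
most the coefficient of $x^i$ in $(\sum_jp(j)x^j)^c$. As $p(j)\leq2^j$, we get
$m_i\leq2^i\binom{c+i-1}i$, and (\ref{E:L2}) follows.
\end{proof}

\section{A uniform estimate for the higher levels}\label{S:tail}

\subsection{A binomial inequality}

\begin{lemma}\label{L:binom}
If $0\leq j\leq w<n/2$, then
$\binom n{w+j}\leq2\,(0.9)^w\binom nw^2$.
\end{lemma}

\begin{proof}
From $\binom n{w+j}\binom{w+j}j=\binom nw\binom{n-w}j$ we get
$$
\binom n{w+j}\binom nw^{-2}\leq\binom{w+j}j^{-1}\frac{\binom nj}{\binom nw}
=\binom{w+j}j^{-1}\prod_{i=j+1}^w\frac i{n-i+1}.
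$$
Every factor on the right is at most $1$. If $j\geq w/2$, then
$\binom{w+j}j\geq2^j\geq2^{w/2}$. If $j<w/2$, then at least $w/4-1$ indices in
the product satisfy $w/2<i\leq3w/4$, and each of them gives a factor at most
$3/5$. Both $2^{-w/2}$ and $(3/5)^{w/4-1}$ are at most $2(0.9)^w$.
\end{proof}

\subsection{Summation over all partitions}

\begin{theorem}\label{T:tail}
For every integer $K\geq1$ there is an effectively computable constant $C_K$
such that, for all $n\geq1$ and all partitions $\la$ of $n$,
$$
\sum_{k(\rho)\geq K}\frac{|a_{\la\rho}|}{d_\rho}
\leq C_K\Bigl(\frac{c(\la)}n\Bigr)^K .
$$
\end{theorem}

\begin{proof}
We may assume that $n$ is large in terms of $K$, because each term is at most
$1$ by Lemma~\ref{L:crude}. Put $c=c(\la)$. As $c\geq1$, it is enough to bound
each part of the sum by $O((c/n)^K)$ or $O(n^{-K})$. Here and below the implied
constants depend only on $K$.

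From each conjugate pair choose $\rho=(w,\nu)$ with $w=\rho_1\geq\rho_1'$. Then
$k=|\nu|$ is the level and $\nu_1'<w$. The inequality (\ref{E:key}) applies to
both members of the pair. We distinguish four ranges. In the first two we have
$k\leq n^{3/4}$, so the exponential in (\ref{E:key}) is at most $2$. Recall
also that there are at most $2^{k+1}$ partitions of level $k$.

\smallskip
1). $K\leq k<8K$. By (\ref{E:L1}) and $\binom nk\geq(n/k)^k$, the partitions of
level $k$ contribute at most
$$
2^{k+2}(k+1)(c+k)^k(k/n)^k=O((c/n)^k).
$$
Since $c\leq n$, this range contributes $O((c/n)^K)$.

\smallskip
2). $8K\leq k\leq n^{3/4}$. The right side of (\ref{E:L2}) increases with $i$
for $i\leq n/2$. Also $c+k\leq2n^{3/4}\leq n$, so
$$
\binom{c+k-1}k\Big/\binom nk\leq\Bigl(\frac{c+k}n\Bigr)^k\leq(2n^{-1/4})^k .
$$
Hence the partitions of level $k$ contribute at most
$$
2^{k+2}(k+1)\,2^k\,(2n^{-1/4})^{k/2}\leq4\,(12\,n^{-1/8})^k .
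$$
The sum over $k\geq8K$ is $O(n^{-K})$.

\smallskip
3). $k>n^{3/4}$ and $w\geq n^{2/3}$. By (\ref{E:L3}), for $0\leq j\leq\nu_1'$,
$$
\binom nk^{-1}L_{k-j}\leq p(n)\binom n{w+j}^{1/2}\binom nw^{-1}.
$$
If $w\geq n/2$, the right side is at most $p(n)\binom nk^{-1/2}\leq p(n)2^{-k/2}$.
If $w<n/2$, it is at most $2p(n)(0.95)^w$ by Lemma~\ref{L:binom}, since $j<w$.
In both cases it is at most $2p(n)(0.95)^{n^{2/3}}$.

The exponential in (\ref{E:key}) is at most $\exp(n^{1/3}(1+\log n))$, the sum
over $j$ has at most $n$ terms, and there are at most $p(n)$ partitions. So this
range contributes at most
$$
2n\,p(n)^2\exp\bigl(n^{1/3}(1+\log n)\bigr)\,(0.95)^{n^{2/3}}=O(n^{-K}),
$$
because $p(n)\leq e^{3\sqrt n}$.

\smallskip
4). $w<n^{2/3}$. All hook lengths of $\rho$ are less than $2n^{2/3}$, so
$$
d_\rho\geq\frac{n!}{(2n^{2/3})^n}\geq\Bigl(\frac{n^{1/3}}{2e}\Bigr)^n .
$$
By Lemma~\ref{L:crude}, both $|a_{\la\rho}|$ and $|a_{\la\rho'}|$ are at most
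$(p(n)n!)^{1/4}\leq p(n)\,n^{n/4}$. So this range contributes at most
$p(n)^2(2e\,n^{-1/12})^n=O(n^{-K})$.
\end{proof}

\section{Squares of surface words and Stanley's problem}\label{S:main}

\subsection{The multiplicities for large $n$}
Put $D=d_{(n-2,2)}=n(n-3)/2$. For a partition $\la$ of $n\geq7$ we define a
positive number
$$
M_s(\la)=
\begin{cases}
1+\tau(\la), & \la\text{ not exceptional},\\[2pt]
2\lfloor c(\la)/2\rfloor\,(n-1)^{-s}, & \la\text{ exceptional, not a square},\\[2pt]
2D^{-s}, & \la\text{ an exceptional square}.
\end{cases}
$$
Let $K(\la)=1,2,3$ in these three cases respectively. Then (\ref{E:basic}) and
Proposition~\ref{P:low} give
\begin{equation}\label{E:split}
\E\chi^\la(u^2)=M_s(\la)+\sum_{k(\rho)\geq K(\la)}\frac{a_{\la\rho}}{d_\rho^{\,s}} .
\end{equation}

\begin{theorem}\label{T:main}
There is an effectively computable absolute constant $C$ with the following
property. For every surface word $u$ in $s+1$ letters, every $n\geq9$ and every
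partition $\la$ of $n$,
$$
\bigl|\E\chi^\la(u^2)-M_s(\la)\bigr|\leq\frac C{\sqrt n}\,M_s(\la).
$$
In particular, for $n\geq n_0=\max(9,C^2+1)$ the function $N_{u^2}$ is a
character of $S_n$ that contains every irreducible character.
\end{theorem}

\begin{proof}
Let $c=c(\la)$, and let $\Sigma$ be the absolute value of the sum in
(\ref{E:split}). We apply Theorem~\ref{T:tail} with $K=K(\la)$.

If $\la$ is not exceptional, then $\Sigma\leq C_1c/n$ and $M_s(\la)\geq1$.

If $\la$ is exceptional and not a square, then $c\geq2$, so
$M_s(\la)\geq\frac23c\,(n-1)^{-s}$. By (\ref{E:rasala}),
$$
\Sigma\leq(n-1)^{1-s}\,C_2\frac{c^2}{n^2}\leq\frac32\,C_2\,\frac cn\,M_s(\la).
$$

If $\la$ is an exceptional square, then $c=1$, and by (\ref{E:rasala})
$$
\Sigma\leq D^{1-s}\,\frac{C_3}{n^3}\leq\frac{C_3}{4n}\,M_s(\la).
$$
Since $c\leq\sqrt{2n}$, the theorem follows.
\end{proof}

The case $u=x^2y^2$ is Stanley's word.

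\begin{corollary}\label{C:stanley}
For all but finitely many $n$, the class function
$$
g\longmapsto\#\{(x,y)\in S_n^2\mid x^2y^2x^2y^2=g\}
$$
is a character of $S_n$. Uniformly in $\la$, the multiplicity of $\chi^\la$ in
it is $n!\,M_1(\la)\,(1+O(n^{-1/2}))$.
\end{corollary}

\subsection{Words that give a character for every $n$}

\begin{theorem}\label{T:all}
Let $u$ be a surface word in at least twelve letters. Then for every $n$ the
function $N_{u^2}$ is a character of $S_n$ that contains every irreducible
character.
\end{theorem}

\begin{proof}
We have $s\geq11$, and we must show that $\E\chi^\la(u^2)>0$. This is clear for
$n\leq2$. Let $n\geq3$. If $\mathcal R$ is a set of partitions of positive level
whose degrees are all at least $\Delta$, then Lemmas~\ref{L:zeta} and
\ref{L:crude} give
\begin{equation}\label{E:Delta}
\sum_{\rho\in\mathcal R}\frac{|a_{\la\rho}|}{d_\rho^{\,s}}
\leq\Delta^{3-s}\sum_{\rho\in\mathcal R}d_\rho^{-2}\leq\frac12\Delta^{3-s}.
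\end{equation}
If $\la$ is not exceptional, the two linear characters contribute at least $1$
to (\ref{E:basic}). So $\E\chi^\la(u^2)\geq1/2$.

The only exceptional partitions with $n\leq6$ are $(2,1)$ and $(2,2)$. For both,
$\chi^\la(g^2)=1-\sgn(g)+\chi^\la(g)$, so $\E\chi^\la(u^2)=2^{-s}$. From now on
$\la$ is exceptional and $n\geq7$, and we use (\ref{E:split}).

Suppose that $\la$ is not a square. Then $M_s(\la)\geq2(n-1)^{-s}$. By
(\ref{E:Delta}) it is enough to check that
$$
4\Bigl(\frac\Delta{n-1}\Bigr)^{s-3}>(n-1)^3,
$$
where $\Delta$ is a lower bound for the degrees of level at least $2$. For
$n=7,8$ take $\Delta=14$. The left side is then at least $4\cdot2^8>7^3$. For
$n\geq9$ take $\Delta=D$. Then $\Delta/(n-1)\geq\frac38(n-1)\geq3$, so the left
side is at least $4\cdot3^5(3/8)^3(n-1)^3>(n-1)^3$.

Suppose that $\la$ is a square. Then $n=9$ or $n\geq36$. If $n=9$, then
$d_\la=42$, and all degrees of level at least $3$ are at least $42$. By
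Lemma~\ref{L:crude} the sum in (\ref{E:split}) has absolute value at most
$42^{-s-1}\cdot42^2$. This is less than $M_s(\la)=2\cdot27^{-s}$, because
$(14/9)^{11}>21$.

If $n\geq36$, take $\Delta=n(n-1)(n-5)/6$ in (\ref{E:Delta}). We need
$4(\Delta/D)^{s-3}>D^3$. Since $\Delta/D>(n-5)/3\geq2n/7$ and $D<n^2/2$, this
follows from $4(2n/7)^8>n^6/8$, which holds for $n\geq27$.
\end{proof}

The exceptional partitions matter only because a surface word takes even
values. When the sign character drops out of (\ref{E:basic}), an arbitrary
extra factor is allowed.

\begin{corollary}
Let $u$ be a surface word in $r$ letters. Let $v$ be any word in other letters
in which some letter has odd exponent sum. Then $N_{(vu)^2}$ is a character of
$S_n$ for all sufficiently large $n$, and for every $n$ if $r\geq4$.
\end{corollary}

\begin{proof}
By (\ref{E:frob}) we have $|\E\chi^\rho(vu)|\leq d_\rho^{-s}$, and the
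assumption on $v$ gives $\E\sgn(vu)=0$ for $n\geq2$. Therefore
$$
\bigl|\E\chi^\la((vu)^2)-1\bigr|\leq\sum_{k(\rho)\geq1}\frac{|a_{\la\rho}|}{d_\rho^{\,s}} .
$$
The right side is $O(n^{-1/2})$ by Theorem~\ref{T:tail}. For $s\geq3$ it is at
most $1/2$ by (\ref{E:Delta}). So all multiplicities are positive, and they are
integers by \cite[Exercise 7.69]{St}.
\end{proof}

\begin{remark}
The number twelve in Theorem~\ref{T:all} comes only from the exceptional
partitions. For all other $\la$ the proof gives positivity for every $n$ as
soon as $r\geq4$. For $r=2$ and $n<n_0$ the question remains open.
\end{remark}

We note finally that the analogue of Lemma~\ref{L:mult} holds for the weight
$\chi^\la(g^m)$ with any $m$. To treat the higher powers $u^m$ in the same way,
one would need to compare the $m$-th Frobenius--Schur indicators of $\chi^\la$
with those of its restrictions to Young subgroups. For $m=2$ this comparison is
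supplied by Lemma~\ref{L:L}.

\end{document}
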